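\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\vs}[1]{{#1}_s^\circ}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ui}{\imath}
\newcommand{\OO}{\Omega}
\newcommand{\mc}{\mathcal}

\title{\bf The zeros of slice functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Ghiloni, Perotti and Stoppato that relates the zeros of a slice function over a real alternative $^*$-algebra to those of its conjugate and of its two normal functions. At a zero, the value of the stem function is an eigenvector for multiplication by an imaginary unit. Computing one associator in two ways then links the two normal functions. The proof starts from the definition of alternative algebra and uses neither the Moufang identities nor any multiplicative property of the norm. It is valid in every dimension and it shows that a compatibility hypothesis in the original statement can be dropped.
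\end{abstract}


\section*{Introduction}

Let $f$ be a complex polynomial and let $f^c$ be obtained by conjugating its coefficients. The roots of the real polynomial $ff^c$ are the roots of $f$ together with their conjugates. A similar principle holds over the quaternions, where a pair of conjugate points is replaced by a $2$-sphere. It underlies the description of the zeros of quaternionic polynomials,~\cite{PS}, and of the slice regular functions of Gentili and Struppa,~\cite{GS,GSto}. For the octonions, see~\cite{camshaft}.

Ghiloni and Perotti,~\cite{GP}, defined slice functions $f$ over any real alternative $^*$-algebra $A$, along with the conjugate $f^c$ and the normal function $N(f)=f\cdot f^c$, and they extended the principle to the functions they called admissible. Without admissibility, $N(f)$ may differ from $N(f^c)$ and either function may vanish on only part of a sphere. The general relations among the zeros of $f,f^c,N(f),N(f^c)$ were found by Ghiloni, Perotti and Stoppato in~\cite[Theorem 4.1]{GPS}. This is the central result of that article and it is the theorem we reprove here. (It is not among the statements amended in~\cite{errata}.) Later works specialize the theory to division algebras,~\cite{division}, and to dual quaternions,~\cite{GST}, or construct functions with prescribed zeros,~\cite{BW}. We know of no second proof of the general statement.

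The proof in~\cite{GPS} has two stages. The first computes the four components of $N(f)$ and $N(f^c)$ on a sphere, by means of a Moufang identity and of further associator identities (Remark 3.3 there). The second treats spherical derivatives in the central cone of $A$. It rests on a study of inverses of products (Lemma 1.5 and Proposition 1.6), on two multiplicativity results for the norm (Theorem 1.7 and Proposition 1.11) and on the invariance of spheres under conjugation (Remark 1.16).

We replace the first stage by the single identity
\[
2\ui\,w^cw=-(J+\ui)(ww^c),
\]
valid in the complexification of $A$ whenever $J$ is an imaginary unit and $Jw=-\ui w$. Its two sides are the same associator, with the entries permuted cyclically. We replace the second stage by a direct check that the candidate imaginary unit squares to $-1$; the statements about $f^c$ then follow by symmetry. All the background we need is proven in Lemma~\ref{basic}.

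Several ingredients are due to others. The reduction to one sphere, the treatment of the degenerate cases and the choice of the candidate unit follow~\cite{GP,GPS}. The description of zeros through the $(-\ui)$-eigenspace of left multiplication by $J$ was used by Mongodi,~\cite{Mongodi}, for associative algebras; the corresponding idempotents also appear in~\cite[\S4]{BW}. Our contribution is to combine that description with the cyclic symmetry of the associator, and to dispense with the theory of the norm.

Section~\ref{sec:preliminaries} contains the definitions and two elementary lemmas. In Section~\ref{sec:zeros} we state and prove the theorem, in a slightly stronger form, and we add an example and a corollary.


\section{Preliminaries}\label{sec:preliminaries}

\subsection{Alternative $^*$-algebras}

{\bf Assumption (A).} \emph{$A$ is a real algebra of any dimension, with unit $1\neq0$, whose associator $(p,q,r):=(pq)r-p(qr)$ is alternating. It carries a real linear map $p\mapsto p^c$ with $1^c=1$, $(p^c)^c=p$ and $(pq)^c=q^cp^c$.}

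\vspace{.5em}

In particular, $p(pq)=p^2q$, $(qp)p=qp^2$, $(pq)p=p(qp)$, and associators are invariant under cyclic permutations. We write $[p,q]:=pq-qp$ and we call $n(p):=pp^c$ the \emph{norm} of $p$. The algebra is \emph{singular} if $n(p)=0$ for some $p\neq0$. An element $q\neq0$ is a \emph{right zero divisor} if $pq=0$ for some $p\neq0$.

An element $\nu$ is \emph{central} if $[\nu,p]=0=(\nu,p,q)$ for all $p,q$; such a factor can be moved freely within any product. If $\nu$ is central and invertible, then $\nu^{-1}$ is central, because multiplication by $\nu$ is injective and annihilates $[\nu^{-1},p]$ and $(\nu^{-1},p,q)$. The \emph{central cone} is $C_A:=\{0\}\cup C_A^*$, where
\[
C_A^*:=\{b\in A\,|\, n(b) \text{ and } n(b^c) \text{ are central and invertible}\}.
\]

The next facts are known: the first is an instance of Artin's theorem, for the second see~\cite[p.~38]{Schafer}, and the third is the elementary part of~\cite[Theorem 1.7]{GPS}. We prove them so that no outside result is needed.

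\begin{lemma}\label{basic}
Let $p,q,r,b\in A$.
\begin{enumerate}
\item $(p,q,pq)=0$.
\item If $pq=qp=1$, then $(p,q,r)=0$.
\item If $b\in C_A^*$, then $n(b)=n(b^c)$, $b^{-1}=n(b)^{-1}b^c$ and $(b,b^c,r)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it 1.} We have $(p,pq,q)=(p^2q)q-p(pq^2)=p^2q^2-p^2q^2=0$.

{\it 2.} Let $L_u$ denote left multiplication by $u$. Alternativity gives $L_uL_v+L_vL_u=L_{uv+vu}$. For $P=L_p$ and $Q=L_q$, we get $PQ+QP=2\,\mathrm{id}$ and, since $P^2=L_{p^2}$ and $p^2q=qp^2=p$, also $P^2Q+QP^2=2P$. The first equality implies $P^2Q=2P-PQP=QP^2$, so that $P^2Q=QP^2=P$ by the second. Thus $PQ=QP^2Q=QP$, whence $PQ=\mathrm{id}$. That is, $p(qr)=r=(pq)r$.

{\it 3.} Multiplying $n(b)b=b\,n(b^c)$ by $b^c$ on the right gives $n(b)^2=n(b)n(b^c)$, whence $n(b)=n(b^c)$. So $n(b)^{-1}b^c$ is a two-sided inverse of $b$, and $(b,b^c,r)=n(b)(b,b^{-1},r)=0$ by point {\it 2}.
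\end{proof}


\subsection{Slice functions}

We use the setting of~\cite{GP,GPS} and we denote the imaginary unit of $\cc$ by $\ui$.

\vspace{.5em}

{\bf Assumption (B).} \emph{The set $\s_A:=\{J\in A\,|\,J^c=-J,\ J^2=-1\}$ is not empty. We fix a non-empty $D\subseteq\cc$, symmetric about the real axis, and we set $\OO:=\{\alpha+\beta J\,|\,\alpha,\beta\in\rr,\ \alpha+\ui\beta\in D,\ J\in\s_A\}$.}

\vspace{.5em}

For $x=\alpha+\beta J\in\OO$, we write $\re(x):=\alpha$, $\im(x):=\beta J$ and we call $\s_x:=\alpha+\beta\,\s_A$ the \emph{sphere} through $x$.

Let $A_\cc:=A\otimes_\rr\cc=A+\ui A$, with the product extended $\cc$-bilinearly and the involution extended $\cc$-\emph{linearly}: $(p+\ui q)^c=p^c+\ui q^c$. The associator of $A_\cc$ is the $\cc$-trilinear extension of that of $A$, hence it is alternating. For $v=p+\ui q$ with $p,q\in A$, we set $n(v):=vv^c$, we call $q$ the \emph{$\ui$-component} of $v$ and we define
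\[
\phi_J(v):=p+Jq\qquad(J\in\s_A).
\]

A \emph{stem function} is a map $F=F_1+\ui F_2:D\to A_\cc$ with $F_1(\bar z)=F_1(z)$ and $F_2(\bar z)=-F_2(z)$. It induces the \emph{slice function}
\[
f:\OO\to A,\qquad f(\alpha+\beta J):=\phi_J(F(\alpha+\ui\beta)).
\]
The set of slice functions is denoted by $\mc{S}(\OO)$ and the zero set of $f$ by $V(f)$. The \emph{conjugate} $f^c$ and the \emph{normal function} $N(f)$ are induced by $z\mapsto F(z)^c$ and $z\mapsto n(F(z))$, respectively. The \emph{spherical value} and, for $\beta\neq0$, the \emph{spherical derivative} of $f$ at $x=\alpha+\beta J$ are
\[
\vs f(x):=F_1(\alpha+\ui\beta),\qquad f'_s(x):=\beta^{-1}F_2(\alpha+\ui\beta).
\]

\begin{lemma}\label{dictionary}
Let $v\in A_\cc$ and $J\in\s_A$.
\begin{enumerate}
\item $\phi_J(v)=0$ if and only if $(J+\ui)v=0$.
\item If $\phi_J(v)=0$, then $v$ vanishes if and only if its $\ui$-component does.
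\item If $\phi_J(v)=\phi_{-J}(v)=0$, then $v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v=p+\ui q$ we have $(J+\ui)v=J(p+Jq)+\ui(p+Jq)$, which proves point {\it 1}. The other two points follow from $p=-Jq$ and from $p\pm Jq=0$, respectively.
\end{proof}


\section{Zeros of slice functions}\label{sec:zeros}

\begin{theorem}\label{main}
Let $f\in\mc{S}(\OO)$ and $x\in\OO$.
\begin{enumerate}
\item Suppose that $x\in\rr$ or that $f'_s(x)=0$. Then $f\equiv\vs f(x)$ on $\s_x$ and there are two possibilities.
 \begin{enumerate}
 \item The functions $f,f^c,N(f),N(f^c)$ all vanish identically on $\s_x$.
 \item Neither $f$ nor $f^c$ has a zero in $\s_x$. The same is true of $N(f)$ and $N(f^c)$, except when $A$ is singular and one of the nonzero elements $\vs f(x),\vs f(x)^c$ has norm $0$.
 \end{enumerate}
\item Suppose that $x\notin\rr$, that $f'_s(x)\neq0$ and that $f$ has a zero $y\in\s_x$.
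 \begin{enumerate}
 \item We have $\s_x\cap V(f)=\{y'\in\s_x\,|\,(\im(y')-\im(y))f'_s(x)=0\}$. This set does not contain $y^c$, and it equals $\{y\}$ if $f'_s(x)$ is not a right zero divisor. If $f'_s(x)$ is invertible, then $y=\re(x)-\vs f(x)f'_s(x)^{-1}$.
 \item $N(f^c)$ vanishes at $y^c$.
 \item The following equivalences hold:
 \[
 (f'_s(x),f'_s(x)^c,y)=0\iff\s_x\subseteq V(N(f^c))\iff y\in V(N(f)).
 \]
 \item Under the conditions in (c), $\s_x\subseteq V(N(f))$ if and only if $[n(f'_s(x)),y]=0$.
 \end{enumerate}
\item Suppose that $x\notin\rr$ and that $f'_s(x)\in C_A^*$. Then the four conditions
\[
\s_x\cap V(f)\neq\emptyset,\qquad \s_x\cap V(f^c)\neq\emptyset,\qquad \s_x\subseteq V(N(f)),\qquad \s_x\subseteq V(N(f^c))
\]
are equivalent. When they hold, $f$ has exactly one zero $y$ in $\s_x$ and
\[
\s_x\cap V(f^c)=\{f'_s(x)^{-1}y^cf'_s(x)\}.
\]
\end{enumerate}
\end{theorem}

This contains every assertion of~\cite[Theorem 4.1]{GPS}. Case {\it 1} of that theorem and its clause on real points form our point {\it 1}. Its cases {\it 2.(a)} and {\it 3.(a)} form our point {\it 2}, apart from the clause on $C_A^*$, which is in point {\it 3}. Its cases {\it 2.(b)} and {\it 3.(b)} are the alternative $\s_x\cap V(f)=\emptyset$, about which claims are made only when $f'_s(x)\in C_A^*$. These claims follow from point {\it 3}, which says a little more. Indeed, to exclude each of the two inclusions separately,~\cite{GPS} assumes that $\vs f(x)\in C_A^*$ or that $A$ is \emph{compatible}, i.e., that $(p+p^c,q,r)=0$ for all $p,q,r\in A$.

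The proof rests on two lemmas about an element $w=a+\ui b$ of $A_\cc$, where $a,b\in A$. By definition,
\begin{equation}\label{norms}
n(w)=n(a)-n(b)+\ui(ab^c+ba^c),\qquad n(w^c)=n(a^c)-n(b^c)+\ui(a^cb+b^ca).
\end{equation}

\begin{lemma}\label{direct}
Suppose $\phi_J(w)=0$ for some $J\in\s_A$. Then $\phi_{-J}(n(w^c))=0$ and
\[
(b,b^c,J)=0\iff n(w^c)=0\iff\phi_J(n(w))=0.
\]
Under these conditions, $n(w)=0$ if and only if $[n(b),J]=0$.
\end{lemma}

\begin{proof}
By point {\it 1} of Lemma~\ref{dictionary}, $Jw=-\ui w$. Applying the involution, we get $w^cJ=\ui w^c$. Hence the equality $(w^c,J,w)=(J,w,w^c)$ reads
\begin{equation}\label{key}
2\ui\,n(w^c)=-(J+\ui)\,n(w).
\end{equation}
Left multiplication by $-J+\ui$ annihilates the right-hand side, since $J(Jv)=-v$ for all $v\in A_\cc$. By the same point of Lemma~\ref{dictionary}, formula~\eqref{key} therefore shows both that $\phi_{-J}(n(w^c))=0$ and that $n(w^c)=0\iff\phi_J(n(w))=0$.

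We now use point {\it 2} of Lemma~\ref{dictionary} twice, together with $a=-Jb$ and $a^c=b^cJ$. First, $n(w^c)$ vanishes if and only if its $\ui$-component
\[
(b^cJ)b-b^c(Jb)=(b^c,J,b)=(b,b^c,J)
\]
does. Second, when this happens we have $\phi_J(n(w))=0$, so that $n(w)$ vanishes if and only if its $\ui$-component $b(b^cJ)-(Jb)b^c$ does. The latter equals $[n(b),J]$, because $(J,b,b^c)=(b,b^c,J)=0$.
\end{proof}

\begin{lemma}\label{converse}
If $b\in C_A^*$ and $n(w)=0$, then $\phi_U(w)=0$ for some $U\in\s_A$.
\end{lemma}

\begin{proof}
Set $\nu:=n(b)=\nu^c$ and $U:=-\nu^{-1}ab^c$. By~\eqref{norms}, the hypothesis $n(w)=0$ says that $aa^c=\nu$ and $U^c=-U$. By point {\it 3} of Lemma~\ref{basic}, $Ub=-a$; applying the involution, $b^cU=a^c$. By point {\it 1} of the same lemma, $(a,b^c,U)=0$. Therefore
\[
\nu\,U^2=-(ab^c)U=-a(b^cU)=-aa^c=-\nu.
\]
Thus $U\in\s_A$ and $\phi_U(w)=a+Ub=0$.
\end{proof}

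\begin{proof}[Proof of Theorem~\ref{main}]
Let $F$ induce $f$, let $\s_x=\alpha+\beta\,\s_A$ and set $w=a+\ui b:=F(\alpha+\ui\beta)$. Then $a=\vs f(x)$, while $b=\beta f'_s(x)$ if $x\notin\rr$ and $b=0$ if $x\in\rr$. The values of $f,f^c,N(f),N(f^c)$ at $\alpha+\beta I$ are the images under $\phi_I$ of $w,w^c,n(w),n(w^c)$, respectively. By point {\it 3} of Lemma~\ref{dictionary}, each of these functions vanishes on all of $\s_x$ exactly when the corresponding element of $A_\cc$ is $0$.

{\it 1.} Here $b=0$, so the four functions take the constant values $a,a^c,n(a),n(a^c)$ on $\s_x$. Case {\it (a)} occurs if $a=0$ and case {\it (b)} if $a\neq0$.

{\it 2.} Write $y=\alpha+\beta J$. For $y'\in\s_x$ we have $f(y')=f(y')-f(y)=(\im(y')-\im(y))f'_s(x)$. In particular, $f(y^c)=-2Jb\neq0$. If $b$ is invertible, then $a=-Jb$ gives $J=-ab^{-1}$ by point {\it 2} of Lemma~\ref{basic}. This proves {\it (a)}. Statements {\it (b)}, {\it (c)} and {\it (d)} are Lemma~\ref{direct}, because
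\[
(b,b^c,J)=\beta\,(f'_s(x),f'_s(x)^c,y),\qquad [n(b),J]=\beta\,[n(f'_s(x)),y].
\]

{\it 3.} Here $b\in C_A^*$, so $[n(b),J]=0$ and, by Lemma~\ref{basic}, $(b,b^c,J)=0$ for every $J\in\s_A$. Lemmas~\ref{direct} and~\ref{converse} give
\[
\s_x\cap V(f)\neq\emptyset\ \Longrightarrow\ n(w)=n(w^c)=0\ \Longrightarrow\ n(w)=0\ \Longrightarrow\ \s_x\cap V(f)\neq\emptyset.
\]
Since $b^c\in C_A^*$, the same cycle holds for $f^c$ and $w^c$. The two cycles share their second condition, so the four conditions in the statement are equivalent. When they hold, {\it 2.(a)} shows that the zeros $y=\alpha+\beta J$ of $f$ and $\alpha+\beta K$ of $f^c$ are unique, and that
\[
K=-a^c(b^c)^{-1}=-n(b)^{-1}(b^cJ)b=-b^{-1}Jb.
\]
The last product needs no parentheses, by point {\it 2} of Lemma~\ref{basic}. Hence $\alpha+\beta K=b^{-1}y^cb=f'_s(x)^{-1}y^cf'_s(x)$.
\end{proof}

If $A$ is associative, both sides of~\eqref{key} are zero. In the next example they are not.

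\begin{example}
Let $A=\hh+l\hh$ be the algebra of split-octonions, where $(lp)(lq)=qp^c$, $p(lq)=l(p^cq)$ and $(lp)q=l(qp)$ for $p,q\in\hh$. Endow it with the non-compatible involution $(p+lq)^c=p^c+lq$ of~\cite[Example 1.12]{GPS}. The slice function $f(x)=(x-i)(j+l)$ vanishes at $J=i$. On the sphere $\s_A$ we have $a=-k+li$ and $b=j+l$, whence
\[
n(w)=-n(w^c)=4(lj+\ui\,lk).
\]
Both sides of~\eqref{key} equal $8(lk-\ui\,lj)$. Accordingly, $N(f^c)(-i)=0$, while $N(f)(i)=8\,lj\neq0$.
\end{example}

Point {\it 3} of the theorem also removes the compatibility hypothesis from~\cite[Corollary 4.7 (2)]{GPS}.

\begin{corollary}
Let $A$ be nonsingular and let $f\in\mc{S}(\OO)$ have $f'_s(x)\in C_A$ for all $x\in\OO\setminus\rr$. Then
\[
\bigcup_{\s_x\subseteq V(N(f))}\s_x=\bigcup_{x\in V(f)}\s_x=\bigcup_{x\in V(f^c)}\s_x=\bigcup_{\s_x\subseteq V(N(f^c))}\s_x.
\]
\end{corollary}

\begin{proof}
Every sphere falls under point {\it 1} or point {\it 3} of Theorem~\ref{main}, and nonsingularity rules out the exception in {\it 1.(b)}.
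\end{proof}


\section*{Concluding remarks}

Formula~\eqref{key} accounts for the different roles of the two normal functions in the theorem. The operator $v\mapsto(2\ui)^{-1}(J+\ui)v$ projects $A_\cc$ onto $\ker\phi_{-J}$ along $\ker\phi_J$, and the formula says that it sends $n(w)$ to $-n(w^c)$. This is why, at a zero $y$ of $f$, the single value $N(f)(y)$ determines $N(f^c)$ on the whole sphere $\s_y$.

In finite dimension, the sharper form of point {\it 3} can also be recovered from the original statement with the help of~\cite[\S5]{BW}. There one-sided inverses are shown to be two-sided, so that $n(a)=n(b)$ with $b\in C_A^*$ forces $a\in C_A^*$. Lemma~\ref{converse} does not need this step, because it never inverts $a$.


\end{document}
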